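# Chimera states in coupled map lattices: An exact automaton for the laminar and burst sites

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two globally coupled groups of $N$ sine circle maps support chimera states whose desynchronised group appears spatiotemporally intermittent. Singha and Gupte modelled the laminar and burst sites by a two state cellular automaton with numerically measured probabilities. We derive the automaton from the lattice equations, in the limit of large $N$ and weak nonlinearity $K$. It has three states, and all its probabilities are explicit functions of one number. No automaton of the earlier type, with any finite memory, is equivalent to the lattice. We also express the laminar fraction through the complex order parameters and obtain a square root law for the defects of the synchronised group. Finally, when the intra-group coupling dominates and the frequency is nonresonant, uniformly random phases reach a chimera within $cK^{-2}$ steps only with probability exponentially small in $N$.

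## I. Introduction

In a chimera state, identical units split into a synchronised and a desynchronised population. Such states were found in nonlocally coupled oscillators [1,2] and later in models with two groups of oscillators [3]. Nayak and Gupte [4] introduced a coupled map lattice (CML) with two groups of sine circle maps. Singha and Gupte [5] found that this CML can evolve from random phases to a chimera with spatiotemporally intermittent (STI) structure. They later studied its basins, Lyapunov exponents and laminar lengths [6]. Chimeras in other globally coupled maps have been constructed with self-consistent transfer operators [7].

Intermittency in CMLs is often analysed through a cellular automaton (CA) on laminar and burst labels [8–10]. The CA of Ref. [5] updates a site with a probability that depends on its label and on the number of laminar sites in each group. These probabilities are measured from the CML, and the equivalence is supported by the agreement of laminar fractions and phase diagrams. To our knowledge, the probabilities have not been derived and the equivalence has not been proved.

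Here we determine the limiting law of the labels over any fixed number of time steps (Theorem 4). It is a three state automaton with closed form probabilities. One choice of the cutoff reproduces the values tabulated in Ref. [5] to within $0.04$. The third state is necessary, so the earlier CA captures the statistics of two consecutive times but not of three. We also relate the labels to the order parameters (Theorem 3), and show that the formation of chimeras from uniform phases, on the time scales considered, is a finite size effect (Theorem 2).

The starting point is the Möbius structure of sinusoidally forced oscillators [11–13], which is exact for Möbius maps [14]. The sine map breaks this structure, as Gong et al. observed for discretised oscillators [15]. We bound the error with the classical Liouville cocycle of a circle diffeomorphism [16]. The labels then pose a version of the birthday problem. Its main difficulty is that the chaotic mean fields depend on the same phases whose coincidences are being counted.

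Section II defines the model, and Section III treats the order parameters. Section IV computes the statistics of the laminar and burst sites. Section V constructs the automaton and compares it with that of Ref. [5]. Section VI discusses the transition and the defects, and Section VII concludes.

## II. The model

Let $g(\theta)=\theta-\frac{K}{2\pi}\sin2\pi\theta$, with $0\le K\le1/10$. The CML is

$$\theta^\sigma_{n+1}(i)=g(\theta^\sigma_n(i))+\Omega+\sum_{\tau=1}^2\frac{\epsilon_{\sigma\tau}}N\sum_{j=1}^N\big[g(\theta^\tau_n(j))+\Omega\big]\mod 1. \tag{1}$$

The phases are taken in $[0,1)$. The couplings are $\epsilon_{11}=\epsilon_{22}=\epsilon$ and $\epsilon_{12}=\epsilon_{21}=1-\epsilon$, with $0<\epsilon<1$. Write $\sigma'$ for the group other than $\sigma$. Each step applies $g$ to group $\sigma$ and then rotates it by

$$\phi^\sigma_n=2\Omega+\epsilon h^\sigma_n+(1-\epsilon)h^{\sigma'}_n,\qquad h^\sigma_n=\frac1N\sum_jg(\theta^\sigma_n(j)). \tag{2}$$

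The mean $h^\sigma_n$ jumps when a phase crosses $0$, which we call the cut. We write $\|x\|$ for the distance from $x$ to the integers.

A Möbius map is the boundary action of a conformal automorphism of the unit disc. If it sends the centre to $z$, it carries the uniform density to the Poisson kernel

$$\rho_z(\theta)=\frac{1-|z|^2}{|e^{2\pi \mathrm i\theta}-z|^2}.$$

We set $\rho_z=0$ when $|z|=1$.

The initial phases are $\theta^\sigma_0(i)=M^\sigma_0(u^\sigma_i)$, where the $u^\sigma_i$ are independent and uniform and the $M_0^\sigma$ are arbitrary Möbius maps. Identity maps give the random initial condition of Ref. [5]. We also allow group one to start, and hence remain, exactly synchronised, as in Ref. [4].

Let $\kappa$ be the largest difference, over both groups and all arcs, between the fraction of the $u^\sigma_i$ in an arc and its length. An empirical distribution function of $N$ samples has uniform error above $t$ with probability at most $2e^{-2Nt^2}$ [17]. Hence

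$$\Pr(\kappa>t)\le4e^{-Nt^2/2}. \tag{3}$$

## III. Phase diagram

The order parameters are $Z^\sigma_n=N^{-1}\sum_je^{2\pi\mathrm i\theta^\sigma_n(j)}$ and $R^\sigma_n=|Z^\sigma_n|$. Note that $|R^\sigma_{n+1}-R^\sigma_n|\le K$. We first show that $Z^\sigma_n$ determines the distribution of group $\sigma$ for all $n\ll K^{-2}$.

**Theorem 1.** *Let $F_n$ be a Möbius map followed by $n$ maps of the form $g+\phi$, with arbitrary angles $\phi$. Then $F_n=M_n\circ D_n$, where $M_n$ is Möbius and $\|D_n(u)-u\|\le K^2n/4$ for all $u$.*

*Proof.* For a circle diffeomorphism $F$ put

$$c_F(x,y)=\log\frac{F'(x)F'(y)\sin^2\pi(x-y)}{\sin^2\pi(F(x)-F(y))}.$$

This vanishes for Möbius maps, and $c_{F\circ G}(x,y)=c_F(Gx,Gy)+c_G(x,y)$.

To estimate $c_g$, let $A=\pi(x-y)$, $B=\pi(x+y)$, $s=K\cos B\sin A$ and $p=1-K\cos A\cos B$. Then

$$g'(x)g'(y)=p^2-K^2\sin^2A\sin^2B,$$

$$\frac{\sin\pi(g(x)-g(y))}{\sin A}=p+(\cos s-1)+\cos A\,\frac{s-\sin s}{\sin A}.$$

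The last two terms have total modulus at most $0.52K^2\cos^2B$. Since $p\ge0.9$, we obtain $|c_g|\le1.3K^2(\sin^2B+\cos^2B)$. Thus $|c_{F_n}|\le\eta:=1.3K^2n$.

Choose $M_n$ so that $D=M_n^{-1}\circ F_n$ fixes $0$ and $1/2$, with $D'(1/2)=1$. In the coordinate $t=\tan\pi u$, the map $D$ becomes a map $\tilde D$ of the line with $\tilde D(0)=0$ and

$$\log\tilde D'(t)=c_D(u,1/2)=c_{F_n}(u,1/2).$$

Therefore $e^{-\eta}\le\tilde D(t)/t\le e^\eta$. Since $|t|/(1+t^2)\le1/2$, this gives $|D(u)-u|\le\eta/2\pi\le K^2n/4$. ∎

Let $z$ be the image of the centre under $M^\sigma_n$. By Theorem 1, the fraction of group $\sigma$ in any arc differs from the integral of $\rho_z$ over that arc by at most $\kappa+K^2n/2$. Integration by parts extends this to observables of bounded variation. With $W^\sigma_n$ the group mean of $e^{4\pi\mathrm i\theta}$, we get

$$Z^\sigma_n=z,\qquad W^\sigma_n=z^2,\qquad h^\sigma_n=\tfrac12+\tfrac1\pi\arg(1-z), \tag{4}$$

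each up to an error $O(\kappa+K+K^2n)$. The last formula follows from the Fourier series of the sawtooth.

**Theorem 2.** *Let $\epsilon>1/2$ and $4\Omega\notin\mathbb Z$, and start from uniformly random phases. There are constants $c,C>0$, depending only on $\Omega$ and $\epsilon$, with the following property. If $\eta:=t+\sqrt K+K^2T\le c$, then with probability at least $1-4e^{-Nt^2/2}$ we have $R^1_n,R^2_n\le C\eta$ for all $n\le T$.*

*Proof.* By Eq. (3) we may assume $\kappa\le t$. Denote the next time step by a subscript $+$. Put $r^2=|Z^1|^2+|Z^2|^2$, and suppose $r\le1/2$. Let $w=-e^{4\pi\mathrm i\Omega}$, so that $w^2\ne1$, and let $Y^\sigma=\epsilon Z^\sigma+(1-\epsilon)Z^{\sigma'}$.

Expanding in $K$ gives

$$Z^\sigma_+=e^{2\pi\mathrm i\phi^\sigma}\Big[Z^\sigma+\tfrac K2(1-W^\sigma)+O(K^2)\Big].$$

By Eq. (4), $W^\sigma=O(r^2+\eta)$ and $e^{2\pi\mathrm i\phi^\sigma}=w(1-Y^\sigma+\overline{Y^\sigma})+O(r^2+\eta)$. Define

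$$A=Z^1+Z^2,\qquad B=\sum_\sigma Z^\sigma Y^\sigma,\qquad Q=\sum_\sigma Z^\sigma\overline{Y^\sigma}.$$

Here $Q$ is real and $Q\ge(2\epsilon-1)r^2$. With $E=r^3+r\eta+\eta^2$ we find

$$r_+^2=r^2+K\,\mathrm{Re}A+O(KE),\qquad A_+=w(A-B+Q)+O(E),\qquad B_+=w^2B+O(E).$$

The combination $U=[A+wB/(w^2-1)]/(1-w)$ therefore satisfies

$$U_+-U=-A+\frac{w}{1-w}Q+O(E).$$

Since $\mathrm{Re}[w/(1-w)]=-1/2$, the function $V=r^2+K\,\mathrm{Re}\,U$ obeys

$$V_+-V\le-K\big[(\epsilon-\tfrac12)r^2-O(E)\big].$$

So $V$ does not increase while $C_1\eta\le r\le c_1$, for suitable constants. Initially $r=O(\eta)$. Also $V-r^2=O(\eta^2)$, and $r$ changes by $O(K)$ per step. Each excursion above $C_1\eta$ thus begins with $V=O(\eta^2)$ and stays in $r\le C\eta$, provided $c$ is small. ∎

For small $K$, a chimera therefore forms within $c'K^{-2}$ steps with probability at most $4e^{-c'N}$, for some $c'>0$. This is compatible with the basin fractions of $0.2$ to $0.6$ reported at $N=150$ [6]. Our constants degenerate as $4\Omega$ approaches an integer, and those simulations have $4\Omega=1.08$.

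## IV. Chimera states with STI like structures

### A. Identifying the laminar and burst sites

In Ref. [5], two phases match if $1-|\cos\pi(\theta-\theta')|<\delta$. Equivalently, $\|\theta-\theta'\|<d$, where $d=\pi^{-1}\arccos(1-\delta)$. A site is laminar (label 1) at time $k$ if its phase matches that of another site at time $k$, or that of any site at time $k\pm1$. Otherwise it is a burst (label 0).

From now on $\Omega$ and $\epsilon$ are fixed, and we consider times up to $T$ in the limit

$$N\to\infty,\qquad \lambda=2Nd\ \text{ fixed},\qquad N(K+K^2T)\to0. \tag{5}$$

This allows $T\gg1/K$. For comparison, the tables of Ref. [5] have $NK=0.0015$ and $NK^2T\lesssim0.1$. We put $q=e^{-\lambda}$.

We call the points $u^\sigma_i$ *typical* if $\kappa\to0$, every arc of length $1/N$ contains at most $\log N$ points of a group, and the two further properties marked below hold. Each property has probability tending to one for fixed values of its auxiliary parameters. A diagonal choice gives one sequence of events, with probability tending to one, that serves for all of them. These events do not depend on $M^\sigma_0$ or on time.

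Fix $L$, and consider the window of times $n,\dots,n+L-1$. Define $\Phi^\sigma_n=0$ and $\Phi^\sigma_{k+1}-\Phi^\sigma_k=\phi^\sigma_k$. For bounded $|k-n|$,

$$\theta^\sigma_k(i)=\theta^\sigma_n(i)+\Phi^\sigma_k+O(K)\mod1. \tag{6}$$

Consider a site of group $\sigma$ that is at $\theta$ at time $n$. Up to this error, it is laminar at time $k$ when a site of some group $\tau$ lies, at time $n$, within $d$ of $\theta+\Phi^\sigma_k-\Phi^\tau_{k'}$ for some $|k'-k|\le1$.

We call the numbers $\Phi^\sigma_k-\Phi^\tau_{k'}$ *offsets*. The offset with $(\tau,k')=(\sigma,k)$ is zero for every $k$, and we count it once. The window is *nonresonant* if, for each pair $(\sigma,\tau)$, the offsets are at least $3d$ apart on the circle.

For a nonempty set $S$ of times in the window, let $f^\sigma_S$ be the fraction of group $\sigma$ that is a burst at every time in $S$. By inclusion and exclusion, these numbers determine the frequency of every word of $L$ labels.

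**Theorem 3.** *In the limit (5), for typical initial points and uniformly over nonresonant windows,*

$$f^\sigma_S=\int_0^1\rho^\sigma(\theta)\exp\Big\{-\lambda\rho^\sigma(\theta)-\lambda\sum_{k\in S}\sum_{(\tau,k')}\rho^\tau(\theta+\Phi^\sigma_k-\Phi^\tau_{k'})\Big\}d\theta+o(1). \tag{7}$$

*Here $\rho^\tau=\rho_{Z^\tau_n}$, and the inner sum runs over the five pairs $(\tau,k')\ne(\sigma,k)$ with $|k'-k|\le1$.*

*Proof.* The integrand is at most $1/\lambda$. By dominated convergence, the integral is continuous in the order parameters and offsets, including at $|Z|=1$. It is enough to treat sequences of windows along which these variables converge.

*Step 1: concentration.* Suppose both limiting order parameters have modulus less than $r<1$. Consider a rigid model with positions $M^\sigma(u^\sigma_i)+\Phi^\sigma_k$ and cutoff $d'$. For now the Möbius maps and the angles are not random. Let $X$ count the sites of group $\sigma$ that are bursts throughout $S$.

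Bursts at a given time are at least $d'$ apart. Deleting one site thus creates at most two bursts for each pair $(k,k')$. So moving one $u^\tau_j$ changes $X$ by at most $6L+1$.

A function of $J$ independent variables, which changes by at most $b$ when one variable changes, deviates from its mean by $t$ or more with probability at most $2e^{-2t^2/Jb^2}$ [18]. Hence

$$\Pr(|X-\mathbb EX|\ge N^{2/3})\le2\exp[-N^{1/3}/(6L+1)^2].$$

Take a grid of mesh $N^{-2}$ in the Möbius maps with $|z|\le r$, the angles, and the cutoffs $d'\in[d/2,3d/2]$. Its size is polynomial in $N$. With probability tending to one, $|X-\mathbb EX|<N^{2/3}$ at every grid point, both for two groups and for one group alone. *We include this in typicality.*

By Theorem 1 and Eq. (6), the true phases are within $O(K+K^2T+N^{-2})=o(d)$ of those of a grid model. The count $X$ decreases with $d'$. So $Nf^\sigma_S$ lies between the counts of two grid models with $d'=d(1\pm o(1))$.

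*Step 2: the mean.* In these two models, condition on one site being at $\theta$. Nonresonance prevents it from matching itself at a neighbouring time. It is a burst throughout $S$ exactly when the other sites avoid the arcs of radius $d'$ centred at $\theta$ plus the relevant offsets.

For each group these arcs are disjoint. An arc centred at $y$ has probability $[\lambda\rho^\tau(y)+o(1)]/N$ for a site of group $\tau$. The sites are independent, so the avoidance probability converges to the exponential in Eq. (7). Integrating over $\theta$ proves the formula in this case.

*Step 3: concentrated groups.* Suppose $R^\tau_n\to1$, and fix $\gamma>0$. For large $N$, at each relevant time, all but $\gamma N$ sites of group $\tau$ lie in an arc of length $\gamma$. Such an arc holds at most $\gamma/d+1=O(\gamma N)$ bursts. Hence $f^\tau_S=O(\gamma)$.

Deleting group $\tau$ creates bursts in the other group only within $d$ of these arcs or of the stray sites. By the same spacing bound, there are $O(\gamma N)$ of them. If the other group is not concentrated, Steps 1 and 2 apply to it alone. Letting $\gamma\to0$ gives Eq. (7) with $\rho^\tau=0$. ∎

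### B. Resonant windows are rare

Let $I\subset[1,T]$ be an interval of times with $|I|\to\infty$.

- $I$ is *desynchronised* if $R^1_n,R^2_n\to0$ uniformly on $I$.
- $I$ is a *chimera interval* if $R^1_n\to1$ and $R^2_n\to0$ uniformly on $I$, and group one either is exactly synchronised or does not linger at the cut, meaning that

$$\lim_{\gamma\to0}\limsup_{N\to\infty}\frac{\#\{n\in I:|1-Z^1_n|<\gamma\}}{|I|}=0. \tag{8}$$

Let $\mathbb Q(\epsilon)$ be the countable field generated by $\epsilon$.

**Lemma.** *Let $\epsilon\ne1/2$ and $\Omega\notin\mathbb Q(\epsilon)$. For typical initial points, only $o(|I|)$ windows of length $L$ in a desynchronised or chimera interval are resonant.*

The proof assumes no mixing property. It uses the fact that the mean field of group two has sampling fluctuations of order $N^{-1/2}$, while a resonance requires an accuracy of order $1/N$.

*Proof.* Divide $I$ into blocks of $H$ steps. In a block starting at $n$, define $\Phi^\sigma_k$ as before. Fix $\gamma,\ell>0$. Implied constants may depend on $H,\gamma,\ell$. We use three terms.

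- A block is *regular* if $|1-Z^\sigma_k|\ge\gamma$ throughout, for every group that is not exactly synchronised.
- A step $k>n$ is *fresh* if $\|\Phi^2_k-\Phi^2_j\|\ge\ell$ for all $n\le j<k$.
- A step $k$ is *critical* if, for some integers $|c^\sigma_j|\le2$,

$$\Big\|\sum_{j=n}^k(c^1_j\phi^1_j+c^2_j\phi^2_j)\Big\|<3d,\qquad(1-\epsilon)c^1_k+\epsilon c^2_k\ne0. \tag{9}$$

The difference of two offsets is a nontrivial sum of this form. Its last nonzero pair of coefficients is $(c,0)$, $(0,c)$ or $(\pm1,\pm1)$, so the second condition holds because $\epsilon\ne0,\frac12,1$. Thus each resonant window inside a block involves a critical step. Each step is involved in at most $L+1$ windows.

*Step 1: reduction to a small family of trajectories.* Consider a regular block, and drop the group index. Lift the maps $F_k$ to the line so that $F_{k+1}=g\circ F_k+\phi_k$. Put $v_k=F_k^{-1}(0)$ and $\mathcal N(v)=\sum_i\lfloor u_i-v\rfloor$. Since $\lfloor F_k(u)\rfloor=\lfloor u-v_k\rfloor$,

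$$h_k=h_n+\Phi_k-J_k/N+O(K),\qquad J_k=\mathcal N(v_k)-\mathcal N(v_n). \tag{10}$$

The inverse of $M_n$ has derivative $\rho_z$. Theorem 1 therefore gives

$$v_k=v(\xi,z,\Phi_k)+o(1/N),\qquad v(\xi,z,\Phi)=\xi-\Phi+\tfrac1\pi\arg(1-ze^{2\pi\mathrm i\Phi}),$$

for some $\xi$, which we may take in $[0,1)$. We used here that $ze^{2\pi\mathrm i\Phi_k}=Z_k+o(1)$, so that regularity makes $v$ Lipschitz in all its arguments near these values.

A *trial trajectory* is specified by values $(\hat\xi,\hat z,\hat h)$ for each group, on a grid of mesh $1/N$, and by integers $|e^\sigma_k|\le\log^2N$. It starts at $\hat\Phi_n=0$ and is generated by Eq. (2) together with

$$\hat v_k=v(\hat\xi,\hat z,\hat\Phi_k),\qquad\hat J_k=\mathcal N(\hat v_k)-\mathcal N(\hat v_n)+e_k,\qquad\hat h_k=\hat h+\hat\Phi_k-\hat J_k/N.$$

If group one is exactly synchronised, the numbers $J^1_k/N$ are bounded integers, and we include them in the specification instead. There are at most eight real parameters, so there are at most $N^8(\log N)^{O(1)}$ specifications.

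Every regular block is followed by some trial trajectory to accuracy $O(1/N)$. To see this, take the nearest grid point and argue by induction. If $\hat J_j=J_j$ for $j<k$, then $\hat\Phi_k-\Phi_k$ and $\hat v_k-v_k$ are $O(1/N)$. Typicality gives $\mathcal N(\hat v_k)-\mathcal N(v_k)=O(\log N)$, so an allowed $e_k$ makes $\hat J_k=J_k$.

*Step 2: a regular block has at most 16 fresh critical steps.* Fix a specification and condition on the $u^1_i$. Reveal the counts $\hat J^2_k$ in order. The point $\hat v^2_k$ and the count $\hat J^1_k$ are determined by the earlier counts. Given those counts, the $u^2_i$ are independent and uniform within each arc cut out by the earlier points $\hat v^2_j$.

Call step $k$ *open* if $\hat v^2_k$ is at least $\ell/4$ from all earlier points, and the arc containing it holds at least $\ell N/4$ of the $u^2_i$. At an open step, $\hat J^2_k$ is a known integer plus or minus a binomial variable. That variable has at least $\ell N/4$ trials and success probability in $[\ell/4,1-\ell/4]$. So each value of $\hat J^2_k$ has conditional probability $O(N^{-1/2})$.

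Call a trial step critical if it satisfies Eq. (9) with $3d$ replaced by $(\log N)/N$. The coefficient of $\hat J^2_k/N$ in that sum is nonzero. Criticality therefore confines $\hat J^2_k$ to $O(\log N)$ values determined by the past. The probability that some trial trajectory has 17 open critical steps is at most

$$N^{8}N^{-17/2}(\log N)^{O(1)}\to0.$$

*We include the absence of such trajectories in typicality.*

On $I$, group two has $|z|\le1/2$, so $|\partial_\Phi v|\ge1/3$. Together with $\kappa\to0$, this shows that a fresh step of the true orbit is open for its trial trajectory. A critical step remains critical. This proves the claim.

*Step 3: almost all steps are fresh.* In a desynchronised interval, Eq. (4) gives $\phi^2_k=2\Omega+\frac12+o(1)$. This angle is irrational, so every step after the first in a block is fresh when $\ell$ is small.

In regular blocks of a chimera interval, $h^1_k$ is the phase of the cluster up to $o(1)$, and $h^2_k=\frac12+o(1)$. Put

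$$\beta=1+\epsilon,\qquad y_k=h^1_k+\frac{2\Omega+(1-\epsilon)/2}{\epsilon},\qquad\omega=\frac{2\epsilon-1}{\epsilon}\Big(2\Omega+\frac12\Big).$$

Then $\omega\notin\mathbb Q(\epsilon)$, and Eq. (2) becomes

$$\|y_{k+1}-\beta y_k\|=o(1),\qquad\phi^2_k=\omega+(1-\epsilon)y_k+o(1). \tag{11}$$

Consider first a sequence $y_k$, in the same bounded range, that satisfies Eq. (11) without errors. Say that a return starts at $k$ if $\phi^2_k+\dots+\phi^2_{k+p-1}\in\mathbb Z$ for some $1\le p\le H$.

The integers $y_{j+1}-\beta y_j$ are bounded. A return therefore forces $y_k$ into a finite set $Y_H$, whose elements have the form $r_1+r_2\omega$ with $r_1,r_2\in\mathbb Q(\epsilon)$ and $r_2\ne0$. No element of $Y_H$ lies in $\mathbb Q(\epsilon)$. On the other hand, a value that occurs twice in the sequence satisfies $(\beta^s-1)y\in\mathbb Z[\beta]$ for some $s\ge1$, and so does lie in $\mathbb Q(\epsilon)$. Hence returns start at no more than $|Y_H|$ times.

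Fix an integer $B$. By compactness, there is $\ell>0$, depending on $B$ and $H$ but not on $\gamma$, such that for large $N$ the same bound holds for returns to within $\ell$ in any $B$ consecutive regular blocks. Each starting time accounts for at most $H$ steps that are not fresh.

*Step 4: conclusion.* Add the windows that straddle two blocks and those that involve the first step of a block. The fraction of resonant windows is then at most

$$(L+1)\Big(\frac{18}H+\frac{|Y_H|}B\Big)+B\times(\text{fraction of irregular blocks})+o(1).$$

Let $N\to\infty$, then $\gamma\to0$, using Eq. (8) where needed. Finally let $B\to\infty$ and then $H\to\infty$. ∎

## V. Construction of the exact cellular automaton

Define an automaton $\mathcal A_\nu$ with three states, $0$, $1$ and $1^*$. Both $1$ and $1^*$ carry the laminar label.

- Each site is independently in state $1^*$ with probability $1-q$, and then stays there.
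- At each time, every other site independently takes state $0$ with probability $q^\nu$, and state $1$ otherwise.

**Theorem 4.** *Let $\epsilon\ne1/2$ and $\Omega\notin\mathbb Q(\epsilon)$, and take the limit (5) with typical initial points. Fix $L$. In all but $o(|I|)$ windows of length $L$ in $I$, the fraction of sites showing each word of labels converges to its probability under*

*(a) $\mathcal A_5$, for both groups, if $I$ is desynchronised;*

*(b) $\mathcal A_2$, for group two, if $I$ is a chimera interval.*

*In case (b), all but $o(N)$ sites of group one are laminar.*

*Proof.* By the Lemma we need only consider nonresonant windows. In case (a) both kernels in Eq. (7) tend to $1$, and all five offsets contribute. In case (b) the kernel of group one tends to $0$ almost everywhere, and two offsets contribute. Thus

$$f_S\to q^{1+\nu|S|}, \tag{12}$$

with $\nu=5$ and $\nu=2$ respectively. This is the probability that a site of $\mathcal A_\nu$ is a burst throughout $S$. The last statement is Step 3 of the proof of Theorem 3. ∎

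The state $1^*$ marks a site with a close neighbour in its own group. The two receive the same forcing, so they stay matched through the window. All other matches are coincidences that are renewed at each step.

Both cases occur. For $\epsilon>1/2$ and uniformly random phases, Theorem 2 shows that the whole range $[1,T]$ is desynchronised. For the initial condition of Ref. [4], $[1,T]$ is a chimera interval at least when $KT\to0$. Case (b) also applies at later times whenever a chimera interval is present.

The spatial law follows as well. Equation (1) commutes with permutations within a group. Given the unordered initial points, the words at any fixed set of sites are therefore a sample without replacement from the words of the group. They become independent as $N\to\infty$. In particular, if $m$ is the laminar fraction, a spatial laminar run has length $l$ with probability $(1-m)m^{l-1}$. This derives the exponential law observed in Refs. [5,6] and gives its rate.

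### A. Fraction of laminar sites and the mean field equation

For a group containing both labels, the mean field equation of Ref. [5] is $m_{t+1}=am_t+b$, with $b=P(1|0)$ and $a=P(1|1)-P(1|0)$. Equation (12) gives

$$m=1-q^{1+\nu},\qquad b=1-q^\nu,\qquad a=\frac{q^\nu(1-q)}{1-q^{1+\nu}}. \tag{13}$$

Eliminating $q$ yields a relation with no free parameter,

$$1-m_{\rm desynchronised}=(1-m_{\rm chimera})^2.$$

The chimera value $0.337$ of Ref. [5] then predicts $0.560$. The values measured in the desynchronised state were $0.565$ and $0.544$.

The cutoff is not stated in Ref. [5]. If we take $\delta=10^{-6}$ with $N=150$, then $\lambda=0.135$ and $q=0.874$. The table compares the resulting values with Tables I and II of that paper. Its last two rows use Section VI.

| State and group | Quantity | Formula | Value | Ref. [5] |
|---|---|---|---|---|
| Chimera, desynchronised group | $m$ | $1-q^3$ | 0.333 | 0.337, 0.344 |
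| | $b$ | $1-q^2$ | 0.237 | 0.247, 0.258 |
| | $a$ | $q^2(1-q)/(1-q^3)$ | 0.289 | 0.277, 0.266 |
| Fully desynchronised state | $m$ | $1-q^6$ | 0.555 | 0.565, 0.544 |
| | $b$ | $1-q^5$ | 0.491 | 0.486, 0.471 |
| | $a$ | $q^5(1-q)/(1-q^6)$ | 0.116 | 0.142, 0.136 |
| Synchronised group with defects | $b$ | $1-q^3$ | 0.333 | 0.362 |
| | $a$ | $q^3$ | 0.667 | 0.632 |

The paired entries refer to $\epsilon=0.82$ and $0.93$ for the chimera, and to the two groups for the desynchronised state. The comparison is illustrative, since those simulations have finite $N$ and rational parameters.

### B. The third state is necessary

Every stationary binary process satisfies $m=am+b$. Agreement of this fixed point with the measured laminar fraction therefore does not test whether the labels form a Markov process. In the CML they do not.

**Corollary.** *Consider a two state automaton whose sites update independently given the past. Let the update probability depend on the site's last $k$ labels and on any information common to its group. For no finite $k$ does it reproduce the word frequencies of Theorem 4.*

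*Proof.* Put $p=1-q^\nu$. Compare the sites whose recent history is a burst followed by $k$ laminar labels with those whose last $k+1$ labels are laminar. Both classes contain a positive fraction of the group. The automaton gives them the same update probability. By the law of large numbers, the fractions that are laminar at the next step agree up to $o(1)$.

In the CML these two fractions converge to

$$p\qquad\text{and}\qquad\frac{1-q+qp^{k+2}}{1-q+qp^{k+1}}>p.$$

This is a contradiction. ∎

The CA of Ref. [5] is the case $k=1$, with the two laminar counts as common information. For the chimera in the table, the two fractions above are $0.24$ and $0.79$, whereas that CA gives about $0.53$ for both.

Equation (12) also shows that the autocorrelation of a site's label equals $a$ at every fixed nonzero lag. Thus $a$ is the height of a plateau, and not a relaxation factor as the mean field equation suggests.

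## VI. Transition from the chimera state and reconstruction of the phase diagram

With a single time in $S$, Eq. (7) gives the laminar fractions in terms of the order parameters and the rotation angles. On nonresonant windows, $(m_1,m_2)$ tends to

- $(1-q^6,\,1-q^6)$ in the desynchronised state,
- $(1,\,1-q^3)$ in the chimera,
- $(1,\,1)$ when both groups are synchronised.

This accounts for the agreement between the two phase diagrams of Ref. [5].

The same formula describes the defects. Take $N\to\infty$ first, with $Z^2=0$ and $R^1=R<1$. Then let $R\to1$, with the angles $\phi^1_k$ bounded away from the integers. Measure $\theta$ from the centre of the cluster and set $\theta=s\sqrt{1-R}$. Then $\rho_R(\theta)\to1/(2\pi^2s^2)$.

The factor $\rho_Re^{-\lambda\rho_R}$ is bounded by a constant times $\min(1,s^{-2})$. Each offset into group two contributes a factor $q$. The nonzero offsets within group one contribute factors tending to $1$. Dominated convergence in Eq. (7) gives

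$$f^1_S\sim q^{3|S|}\sqrt{1-R}\int_{-\infty}^\infty\frac{e^{-\lambda/(2\pi^2s^2)}}{2\pi^2s^2}\,ds=q^{3|S|}\sqrt{\frac{1-R}{2\pi\lambda}}.$$

Hence, for the synchronised group,

$$1-m_1\sim q^3\sqrt{\frac{1-R}{2\pi\lambda}},\qquad P(1|0)\to1-q^3,\qquad P(1|1)\to1. \tag{14}$$

The defects are isolated sites in the tails of a narrow Poisson kernel. They become laminar through chance matches with the other group. This is why the laminar sites of the group behave almost deterministically while its bursts remain probabilistic, as was observed in Ref. [5].

## VII. Conclusion

We have derived the automaton for the laminar and burst sites of the two group sine circle map lattice from its equations. The automaton has three states and closed form probabilities, and no two state automaton of the earlier type can replace it. The laminar sites of the desynchronised group arise from close pairs and chance coincidences of phases. The same calculation accounts for the measured transition probabilities, the exponential laminar lengths, the agreement of the phase diagrams and the defects.

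Theorem 4 concerns the limit (5), and for each $\epsilon\ne1/2$ it excludes a countable set of frequencies. For a cluster that is not exactly synchronised it also assumes Eq. (8), which we have not derived from the dynamics. We have not proved that chimeras form from uniform phases at moderate $N$. Theorem 2 shows that, for $\epsilon>1/2$ and $4\Omega\notin\mathbb Z$, their formation within $cK^{-2}$ steps becomes exponentially unlikely as $N$ grows. The behaviour at later times is left open.

## References

1. Y. Kuramoto and D. Battogtokh, Nonlinear Phenom. Complex Syst. **5**, 380 (2002).
2. D. M. Abrams and S. H. Strogatz, Phys. Rev. Lett. **93**, 174102 (2004).
3. D. M. Abrams, R. Mirollo, S. H. Strogatz and D. A. Wiley, Phys. Rev. Lett. **101**, 084103 (2008).
4. C. R. Nayak and N. Gupte, arXiv:1011.5492.
5. J. Singha and N. Gupte, arXiv:1810.03911. Quoted values refer to the 2018 version.
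6. J. Singha and N. Gupte, Phys. Lett. A **384**, 126225 (2020); arXiv:1907.04215.
7. F. M. Sélley and M. Tanzi, arXiv:2110.05618.
8. H. Chaté and P. Manneville, Physica D **32**, 409 (1988).
9. R. Mikkelsen, M. van Hecke and T. Bohr, Phys. Rev. E **67**, 046207 (2003).
10. Z. Jabeen and N. Gupte, arXiv:0810.2376.
11. S. Watanabe and S. H. Strogatz, Physica D **74**, 197 (1994).
12. E. Ott and T. M. Antonsen, Chaos **18**, 037113 (2008).
13. S. A. Marvel, R. E. Mirollo and S. H. Strogatz, Chaos **19**, 043104 (2009).
14. C. C. Gong, R. Toenjes and A. Pikovsky, arXiv:2001.07593.
15. C. C. Gong, C. Zheng, R. Toenjes and A. Pikovsky, arXiv:1812.05883.
16. A. Navas, *Groups of Circle Diffeomorphisms* (University of Chicago Press, 2011).
17. P. Massart, Ann. Probab. **18**, 1269 (1990).
18. C. McDiarmid, in *Surveys in Combinatorics, 1989* (Cambridge University Press, 1989), p. 148.
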